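\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}

\title[The Hilbert Property and the rank of the unit group]{The Hilbert Property for integral points and the rank of the unit group}
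\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}. Corvaja and Zannier asked whether the $S$-integral points of a smooth simply connected variety must be non-thin as soon as they are Zariski dense, and they recently found a counterexample over $\Z$. We show that the answer is negative over every ring of $S$-integers of every number field. The variety of dimension $n$ defined by $x_i^2+tx_iy_i+y_i^2=1$, $1\le i\le n-1$, is smooth and simply connected, its $S$-integral points are always dense, and they are non-thin if and only if $|S|\ge n$. Over $\Q$ there is a counterexample of dimension three for every $S$. On the positive side, we extend the double fibration criterion to all dimensions, and we apply it to affine cubic hypersurfaces and to complements of anticanonical divisors in flag varieties.

\section{Introduction}

We begin by fixing the language; see \cite{SeMW}, \cite{SeTGT} for background. Throughout, $k$ is a number field, $S$ is a finite set of places of $k$ containing the archimedean ones, and $\OO_S$ is the ring of $S$-integers. Its unit group has rank $|S|-1$. Varieties are quasi-projective and geometrically integral. The notation $X(\OO_S)$ refers to a fixed separated model of finite type of $X$; for affine varieties given by equations, it is the set of solutions in $\OO_S$. A \emph{cover} of a smooth variety $X$ is a finite surjective $k$-morphism $\pi\colon Y\to X$ of degree at least $2$, where $Y$ is a normal variety. A point of $X(k)$ \emph{lifts} to $Y$ if it lies in $\pi(Y(k))$.

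\begin{definition}
A subset of $X(k)$ is \emph{thin} if there are finitely many covers such that each of its points, outside a proper closed subset of $X$, lifts to one of them. The variety $X$ has the \emph{integral Hilbert property} (IHP) over $\OO_S$ if $X(\OO_S)$ is not thin. It has the \emph{weak integral Hilbert property} (WIHP) if, for every finite family of ramified covers, the points of $X(\OO_S)$ which lift to none of them are Zariski dense.
\end{definition}

For projective $X$ one has $X(\OO_S)=X(k)$, and the IHP is the usual Hilbert property. Corvaja and Zannier \cite{CZ1} observed that, by the Chevalley--Weil theorem, a variety with a non-trivial \'etale cover cannot have the IHP. They asked whether this is the only obstruction. The integral form of their question is the subject of Coccia's paper \cite{Co1}.

\begin{prob}[\cite{CZ1}, \cite{Co1}]\label{problem}
Let $X$ be a smooth variety over $k$ such that $X(\C)$ is simply connected and $X(\OO_S)$ is Zariski dense. Does $X$ have the IHP over $\OO_S$?
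\end{prob}

The problem also has a \emph{potential} version, in which $k$ and $S$ may be enlarged. Coccia proved the potential version for smooth cubic surfaces minus a smooth plane section \cite{Co1}, and then for del Pezzo surfaces minus an anticanonical divisor \cite{Co2}. These results refine density theorems of Beukers \cite{Be} and Hassett--Tschinkel \cite{HT}. Surfaces with the IHP over $\Z$, among them $x^3+y^3+z^3=1$, are given in \cite{Co1} and \cite{AL}. In the other direction, the following was proved recently, using the descent behind a well-known Olympiad problem.

\begin{thm}[Corvaja--Zannier \cite{CZ2}]\label{czthm}
There is a smooth simply connected affine cubic surface over $\Q$ whose set of $\Z$-points is Zariski dense and thin.
\end{thm}

As noted in \cite{CZ2}, the IHP is restored when $\Z$ is replaced by a suitable larger ring. One could therefore hope that the failure is an accident of rings with few units, and that Problem \ref{problem} has a positive answer once $\OO_S$ is large enough. Our main result shows that no ring is large enough. For $n\ge2$, let $X_n\subset\A^{2n-1}$ be defined by
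\begin{equation}\label{Xn}
x_i^2+t\,x_iy_i+y_i^2=1,\qquad i=1,\dots,n-1.
\end{equation}
Thus $X_2$ is a cubic surface, and $X_n$ is a fibre power of it over the $t$-line.

\begin{thm}\label{main}
The affine variety $X_n$ is smooth and simply connected, of dimension $n$. For every number field $k$ and every $S$, the set $X_n(\OO_S)$ is Zariski dense, and
\[
X_n \text{ has the IHP over } \OO_S \quad\Longleftrightarrow\quad |S|\ge n.
\]
In particular, Problem \ref{problem} has a negative answer for every pair $(k,S)$.
\end{thm}

Since all covers of $X_n$ are ramified, density does not imply the WIHP over any ring $\OO_S$ either.

The obstruction comes from Dirichlet's unit theorem. A ramified double cover of $X_n$ carries $n$ multiplicatively independent invertible functions of norm one. At an integral point their values lie in a group of rank at most $|S|$. If $|S|<n$ they satisfy a relation, which depends on the point; but modulo squares only finitely many relations are possible. The harder half of the theorem says that nothing else stands in the way. The known criteria do not apply there, because all the conic fibrations visible in \eqref{Xn} keep $t$ fixed. We use instead the whole unit group of a quadratic extension of $k$ with prescribed ramification, together with Kummer theory.

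In Theorem \ref{main} the dimension of the counterexample grows with $S$. This can be avoided.

\begin{thm}\label{three}
Let $r$ be the number of complex places of $k$. For every $S$ there is a smooth simply connected affine variety over $k$, of dimension $\max(r,1)+2$, whose $S$-integral points are Zariski dense and thin. In particular, if $k$ is totally real, there is such a threefold for every $S$.
\end{thm}

One step in the proof of Theorem \ref{main} gives a positive answer to Problem \ref{problem} for a large class of varieties. Call a rational fibration in curves $f\colon X\dashrightarrow B$ \emph{admissible} if its general fibre is geometrically $\PP^1$, $\A^1$, $\Gm$ or a complete curve of genus one (see Section \ref{prelim} for the precise meaning). A prime divisor of $X_{\bar k}$ is \emph{horizontal} for $f$ if it dominates $B$, and \emph{vertical} otherwise.

\begin{thm}\label{fibr}
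Let $X$ be a smooth variety over $k$, with admissible fibrations $f_1,\dots,f_m$ defined over $k$. If one of them has fibres of type $\Gm$, assume that $k$ has a complex place and that $|S|\ge2$. Suppose that $X(\OO_S)$ is Zariski dense.
\begin{enumerate}
\item If every prime divisor is horizontal for some $f_i$, then $X$ has the WIHP over $\OO_S$.
\item If only finitely many prime divisors are vertical for all the $f_i$, and their complement is simply connected, then $X$ has the IHP over $\OO_S$.
\end{enumerate}
\end{thm}

The use of two fibrations goes back to \cite{CZ1}. For projective surfaces with elliptic fibrations, part (2) is a theorem of Demeio \cite{De}, and our proof follows his idea of discarding the covers one fibration at a time. Criteria for surfaces with conic fibrations are in \cite{St}, \cite{Co2}, \cite{AL}. Theorem \ref{fibr} adds the passage to arbitrary dimension. In the last section we deduce that Coccia's theorem holds for smooth cubic hypersurfaces of any dimension at least three, with any hyperplane at infinity, and we prove the WIHP for complements of anticanonical divisors in flag varieties.

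We do not settle the potential version of Problem \ref{problem}, nor the case of projective varieties. For the former, Theorem \ref{main} shows that the enlargement which is needed can be arbitrarily large.

\section{Some results on integral points}\label{prelim}

We use the following consequence of Dirichlet's theorem.

\begin{prop}\label{dirichlet}
Let $L/k$ be a quadratic extension. The $S$-units of $L$ of norm one form a finitely generated group, whose rank is the number of places of $S$ which split in $L$.
\end{prop}

Let $G$ be a connected algebraic group of dimension one over $k$. We call $G$ \emph{abundant} if it has infinitely many $S$-integral points. This means that $G$ is $\Ga$, or an elliptic curve of positive rank, or $\Gm$ with $|S|\ge 2$, or the norm one torus of a quadratic extension in which some place of $S$ splits. If $k$ has a complex place and $|S|\ge2$, every one-dimensional torus is abundant.

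Let $Y\to X$ be a cover, and let $\nu\colon C\to X$ be a morphism from a smooth curve whose image is not contained in the branch locus. We write $\nu^*Y$ for the normalization of $C$ in the fibre of $Y$ over the generic point of $C$. It is a smooth, possibly disconnected curve, finite over $C$, and it coincides with $Y\times_XC$ away from the branch locus.

\begin{lem}\label{curve}
Let $Y_1,\dots,Y_r$ be covers of $X$ (possibly $r=0$), \'etale outside a closed subset $W$. Let $G$ be abundant, with identity $e$, and let $\nu\colon G\to X$ be a morphism such that $\nu(e)\in X(\OO_S)\setminus W$. Suppose that for each $j$ one of the following holds:
\begin{enumerate}
\item[(a)] $\nu(e)$ does not lift to $Y_j$;
\item[(b)] every geometric component of $\nu^*Y_j$ is ramified over $G$.
\end{enumerate}
Then there are infinitely many $\gamma\in G(k)$ such that $\nu(\gamma)$ lies in $X(\OO_S)\setminus W$ and lifts to no $Y_j$.
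\end{lem}

\begin{proof}
For some finite $S'\supseteq S$, the group $G$ and the morphism $\nu$ extend over $\OO_{S'}$. For $v\in S'\setminus S$, the $v$-integral points are open in $X(k_v)$, so they contain the image of a compact open subgroup $H_v\subset G(k_v)$. Let $\Gamma$ be the group of points of $G(\OO_{S'})$ lying in every $H_v$. It is infinite because $G$ is abundant, and $\nu(\Gamma)\subset X(\OO_S)$. Only finitely many points of $\Gamma$ are mapped to $W$.

Suppose that $G=\Ga$. No $k$-component of $\nu^*Y_j$ has degree one over $G$, as this would contradict both (a) and (b). Since $\Gamma$ contains a non-zero ideal of $\OO_k$, Hilbert's irreducibility theorem concludes.

Otherwise $G$ has Euler characteristic zero. Let $D$ be a $k$-component of $\nu^*Y_j$. If $D$ is geometrically disconnected, it has no rational points. If it is geometrically connected and ramified over $G$, its Euler characteristic is negative. As $D\to G$ is finite, the rational points of $D$ above $\Gamma$ are integral outside a fixed finite set of places. They are then finite in number, by the theorems of Siegel and Faltings.

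It remains to treat the components $D$ which are \'etale over $G$. They occur only in case (a), so the fibre $D_e$ has no rational point. Choose $N\ge1$ such that all these components become geometrically trivial after pull-back by $[N]\colon G\to G$. Then $[N]^*D\cong G\times D_e$ over $k$. Hence no point of the infinite group $[N]\Gamma$ lifts to $D$.
\end{proof}

A \emph{fibration} on a smooth variety $X$ is a dominant rational map $f\colon X\dashrightarrow B$ whose generic fibre is a geometrically integral curve. Take $B$ projective, and let $X_f$ be the normalization of the closure of the graph of $f$ in $X\times B$. The morphism $X_f\to X$ is proper and birational. By the \emph{fibres} of $f$ we mean those of $X_f\to B$. The general one is smooth, and admissibility refers to it.

Let $f$ be admissible, and let $x\in X(k)$ lie outside a suitable proper closed subset. The fibre through $x$ is then a one-dimensional algebraic group with identity $x$; if the fibre is $\PP^1$, we first remove another rational point. We denote this group by $G_{f,x}$, and its morphism to $X$ by $\nu_{f,x}$.

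\begin{lem}\label{general}
Let $f$ be admissible, and let $Y\to X$ be a cover ramified over a horizontal divisor. For $x\in X(k)$ outside a proper closed subset, every geometric component of $\nu_{f,x}^*Y$ is ramified over $G_{f,x}$.
\end{lem}

\begin{proof}
Let $Y_f$ be the normalization of $X_f$ in $k(Y)$. Its generic fibre over $B$ is a smooth integral curve over $k(B)$. Since $X_f\to X$ is an isomorphism over the points of codimension one, this curve is ramified over the generic fibre of $X_f$. Its geometric components are conjugate, so they are all ramified. The same then holds for the fibres over a dense open subset of $B$. For fibres of type $\PP^1$, note that a connected cover of degree at least $2$ stays ramified over $\A^1$.
\end{proof}

\begin{prop}\label{move}
Let $f_1,\dots,f_m$ be admissible fibrations on $X$, and let $Y_1,\dots,Y_r$ be covers. Call $Y_j$ \emph{vertical} if all the components of its branch locus are vertical for all the $f_i$. Let $W\subsetneq X$ be a closed subset containing the branch loci, the loci where the $G_{f_i,x}$ are not defined, and the closed sets of Lemma \ref{general}. Let $\Sigma\subset X(\OO_S)\setminus W$ be such that, for all $x\in\Sigma$ and all $i$,
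\begin{itemize}
\item $G_{f_i,x}$ is abundant, and
\item every point of $X(\OO_S)\setminus W$ in the image of $\nu_{f_i,x}$ belongs to $\Sigma$.
\end{itemize}
If some point of $\Sigma$ lifts to none of the vertical covers, then some point of $\Sigma$ lifts to none of the $Y_j$.
\end{prop}

\begin{proof}
Let $J_0$ be the set of vertical covers. Let $J_i$ be the union of $J_{i-1}$ with the set of covers ramified over a divisor horizontal for $f_i$. Then $J_m$ contains all the covers. Suppose that $x\in\Sigma$ lifts to no member of $J_{i-1}$, and apply Lemma \ref{curve} to $\nu_{f_i,x}$ and $J_i$. The members of $J_{i-1}$ satisfy (a), and the others satisfy (b) by Lemma \ref{general}. We obtain a point of $\Sigma$ which lifts to no member of $J_i$, and we conclude by induction.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The density of $S$-integral points}

Let $\eta$ satisfy $\eta^2-t\eta+1=0$. The conjugate of $\eta$ is $\eta^{-1}$, and the norm of $x+y\eta$ is $x^2+txy+y^2$. So the equations \eqref{Xn} say that the elements
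\[
\eps_i=x_i+y_i\eta,\qquad i=1,\dots,n-1,
\]
have norm one. We also put $\eps_0=\eta$.

On $X_n$ we have $x_i(2x_i+ty_i)+y_i(tx_i+2y_i)=2$, so $t\colon X_n\to\A^1$ is smooth of relative dimension $n-1$. Over $\A^1\setminus\{\pm2\}$, after the \'etale base change $t=\eta+\eta^{-1}$, the functions $\eps_1,\dots,\eps_{n-1}$ identify this family with the constant family $\Gm^{n-1}$. Hence $X_n$ is smooth and geometrically integral of dimension $n$, and
\begin{equation}\label{field}
\bar k(X_n)(\eta)=\bar k(\eps_0,\eps_1,\dots,\eps_{n-1})
\end{equation}
is a field of rational functions in $n$ variables.

For $t\in\OO_S\setminus\{\pm2\}$, let $G_t$ be the group of elements of norm one in $\OO_S[Z]/(Z^2-tZ+1)$, and write again $\eta$ for the class of $Z$. The $S$-integral points in the fibre over $t$ form the group $G_t^{\,n-1}$. There are only finitely many roots of unity of degree at most two over $k$. So, for all but finitely many $t$, the element $\eta\in G_t$ has infinite order, and the points $(\eta^{m_1},\dots,\eta^{m_{n-1}})$, $m_i\in\Z$, are dense in the fibre. Thus $X_n(\OO_S)$ is Zariski dense.

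\subsection{Topology of $X_n$}

\begin{lem}\label{top}
The manifold $X_n(\C)$ is simply connected.
\end{lem}

\begin{proof}
The part of $X_n(\C)$ over $\C\setminus\{\pm2\}$ is Zariski open, so its fundamental group surjects onto $\pi_1(X_n(\C))$. It is a locally trivial bundle with fibre $(\C^*)^{n-1}$, and it has the section $s_0$ given by $\eps_1=\dots=\eps_{n-1}=1$. This section is defined on the whole of $\C$. Therefore $\pi_1(X_n(\C))$ is generated by the loops $a_1,\dots,a_{n-1}$ in the factors of one fibre.

For $1\le i\le n-1$, let $s_i$ be the section given by $\eps_i=\eta$ and $\eps_j=1$ for $j\ne i$; it is also defined on $\C$. On the region $\Omega=\{|t|>2\}$, the root $\eta$ of larger absolute value is a holomorphic function of $t$, with $\eta\sim t$ at infinity. It identifies the preimage of $\Omega$ with $\Omega\times(\C^*)^{n-1}$. Let $\gamma$ be a large circle in $\Omega$. In the abelian fundamental group of this product we have $s_i(\gamma)=s_0(\gamma)+a_i$. Both $s_i(\gamma)$ and $s_0(\gamma)$ are contractible in $X_n(\C)$, hence so is $a_i$.
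\end{proof}

\subsection{Thinness when $|S|<n$}

Call $t\in k$ \emph{exceptional} if $k(\sqrt{t^2-4})$ is equal to $k$ or is generated over $k$ by a root of unity. This means that $d(t^2-4)$ is a square for some $d$ in a fixed finite subset of $k^*$. If $t\in\OO_S$ is not exceptional, every root of unity in $G_t$ lies in $k$ and has norm one, so the torsion subgroup of $G_t$ is $\{\pm1\}$.

For a non-empty $I\subset\{0,\dots,n-1\}$ put $\eps_I=\prod_{i\in I}\eps_i$. Let $\mathcal H$ be the finite set of regular functions on $X_n$ consisting of the $d(t^2-4)$ above and of the functions
\[
2\pm\Tr(\eps_I),\qquad \emptyset\neq I\subset\{0,\dots,n-1\}.
\]

\begin{lem}\label{squares}
No element of $\mathcal H$ is a square in $\bar k(X_n)$. If $x\in X_n(\OO_S)$ and either $t=t(x)$ is exceptional or $G_t$ has rank less than $n$, then $h(x)$ is a square in $k$ for some $h\in\mathcal H$.
\end{lem}

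\begin{proof}
The function $t^2-4$ has simple zeros, because $t$ is smooth. For $\eps=\pm\eps_I$ we have $2+\Tr\eps=(1+\eps)^2/\eps$, and $\eps$ is not a square in the field \eqref{field}. This proves the first assertion.

For the second we may assume that $t$ is not exceptional. Then $G_t/\pm G_t^2$ is a vector space over $\mathbb F_2$ of dimension less than $n$, so $\eps_0(x),\dots,\eps_{n-1}(x)$ are linearly dependent in it. Thus $\pm\eps_I(x)=\theta^2$ for some non-empty $I$, some sign and some $\theta\in G_t$. Since $\theta$ has norm one,
\[
2\pm\Tr\eps_I(x)=2+\theta^2+\theta^{-2}=(\Tr\theta)^2. \qedhere
\]
\end{proof}

If $t$ is not exceptional, $G_t$ has rank at most $|S|$ by Proposition \ref{dirichlet}. So, when $|S|<n$, every point of $X_n(\OO_S)$ is a zero of some $h\in\mathcal H$ or lifts to one of the double covers $w^2=h$. Hence $X_n(\OO_S)$ is thin.

\subsection{The IHP when $|S|\ge n$}

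Let $Y_1,\dots,Y_r$ be covers of $X_n$, and let $W$ be a proper closed subset. We must find a point of $X_n(\OO_S)\setminus W$ which lifts to no $Y_j$. Let $f_i$ be the projection which forgets $(x_i,y_i)$; it is an admissible fibration. We enlarge $W$ as required by Proposition \ref{move}.

A prime divisor which is vertical for all the $f_i$ is contained in a fibre of $t$. Indeed, otherwise it would cut on the geometric generic fibre $\Gm^{n-1}$ a non-empty divisor invariant under every factor. By purity of the branch locus, there is a finite Galois-stable set $\Delta\subset\bar k$, containing $\pm2$, such that the vertical covers are \'etale over
\[
U=t^{-1}(B),\qquad B=\A^1\setminus\Delta .
\]
It is enough to find $x\in U\cap X_n(\OO_S)$, outside $W$, which lifts to no vertical cover and for which $G_{t(x)}$ is infinite. Proposition \ref{move} then applies to the set $\Sigma$ of points of $X_n(\OO_S)\setminus W$ with the same value of $t$.

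\subsubsection*{A cover dominating the vertical ones}
Let $\widetilde\Delta$ be the set of $\beta\in\bar k^*$ with $\beta+\beta^{-1}\in\Delta$, and let $\widetilde B=\Gm\setminus\widetilde\Delta$, with coordinate $\eta$. We have $U\times_B\widetilde B=\widetilde B\times\Gm^{n-1}$. The geometric fundamental group of this product is the product of those of the factors. So, over $\bar k$, the restrictions to $U$ of all the vertical covers are dominated by a single \'etale cover
\[
Y=C\times\Gm^{n-1}\longrightarrow\widetilde B\times\Gm^{n-1}\longrightarrow U,\qquad \eps_i=\xi_i^N .
\]
Here $C\to\widetilde B$ is finite, \'etale and connected, and the $\xi_i$ are the coordinates on $\Gm^{n-1}$. We may assume that $4\mid N$, that $C\to B$ is Galois, and that $\eta$ and all the $\eta-\beta$, $\beta\in\widetilde\Delta$, have $N$-th roots on $C$.

Let $K$ be a finite Galois extension of $k$ containing $\widetilde\Delta$ and the $N$-th roots of unity. We take it so large that $C$, its automorphisms over $B$, the above $N$-th roots and the maps from $Y$ to the vertical covers are defined over $K$. If the fibre of $Y$ over $x\in U(k)$ is connected as a $K$-scheme, then the same holds for the vertical covers, so $x$ lifts to none of them. We shall construct such a point.

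\subsubsection*{The choice of $t$}
By the Chebotarev theorem we can fix pairwise distinct odd places of $k$, outside $S$ and unramified in $K$, as follows.
\begin{itemize}
\item For each conjugacy class $c$ of $\Gal(K/k)$, a place $q_c$ with Frobenius class $c$.
\item For each $\delta\in\Delta$, a place $q_\delta$ which splits completely in $K$, and a place $\mathfrak q_\delta$ of $K$ above it at which the elements of $\widetilde\Delta$ are units with distinct reductions.
\end{itemize}

\begin{lem}\label{choice}
There is a non-exceptional $t\in\OO_k\setminus\Delta$, whose fibre is not contained in $W$, such that:
\begin{enumerate}
\item $t^2-4$ is a non-zero square in $k_v$ for every $v\in S$;
\item for $v\notin S$, one has $v(t^2-4)\le1$ if $v\nmid2$, and $v(t-2)=1$ if $v\mid 2$;
\item $t-2$ has valuation $1$ at every $q_c$;
\item $t-\delta$ has valuation $1$ at $\mathfrak q_\delta$ for every $\delta\in\Delta$;
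\item the fibre of $C\to B$ over $t$ is connected as a $K$-scheme;
\item $\eta\notin\pm G_t^{\,\ell}$ for every prime $\ell\mid N$, where $G_t^{\,\ell}$ is the group of $\ell$-th powers.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d=[k:\Q]$, and consider the elements $t\in\OO_k$ whose conjugates all have absolute value at most $T$. We claim that $\gg T^d$ of them satisfy (1)--(4).

At the finite places of $S$, at the places above $2$, and at the $q_c$ and $q_\delta$, these conditions define non-empty open subsets of the local rings of integers. For (1), take $t$ close to $u+u^{-1}$ for a local unit $u\ne\pm1$. Condition (4) is compatible with (2), because $\delta\not\equiv\pm2 \pmod{\mathfrak q_\delta}$ unless $\delta=\pm2$. So the conditions at these places hold on a residue class modulo an ideal $\mathfrak m$ supported on them. At the real places, (1) excludes $o(T^d)$ elements.

At a prime $\mathfrak p\nmid\mathfrak m$, condition (2) excludes the two classes $\pm2$ modulo $\mathfrak p^2$. The primes of norm at most $z$ therefore leave a set of density at least
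\[
\frac1{N\mathfrak m}\prod_{\mathfrak p\nmid\mathfrak m}\Bigl(1-\frac{2}{N\mathfrak p^2}\Bigr)>0,
\]
a bound independent of $z$. An ideal $\mathfrak a$ contains $O(T^d/N\mathfrak a)$ non-zero elements with conjugates bounded by $T+2$, uniformly in $\mathfrak a$, since two distinct elements of $\mathfrak a$ differ by at least $N\mathfrak a^{1/d}$ in some embedding. Hence the primes of norm larger than $z$ exclude $O(T^d/z)$ elements besides $\pm2$. Taking $z$ large proves the claim.

The remaining requirements fail only on a thin subset of $\A^1(k)$. For (5) this follows from \cite[\S3.2 and \S3.3]{SeTGT}. If (6) fails, then $\pm t$ is a value on $k$ of the polynomial $P_\ell$ of degree $\ell$ with $P_\ell(\theta+\theta^{-1})=\theta^\ell+\theta^{-\ell}$. The exceptional values form a thin set, and $W$ contains only finitely many fibres. By Cohen's theorem \cite[\S13.1]{SeMW}, a thin set contains $o(T^d)$ of our elements.
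\end{proof}

Fix such a $t$, and let $L=k(\eta)$ and $G=G_t$. By (2), the ring $\OO_S[\eta]$ is the integral closure of $\OO_S$ in $L$. At odd places this is read off the discriminant. At places above $2$, the element $\eta-1$ is a root of the Eisenstein polynomial $Z^2+(2-t)Z+(2-t)$. So $G$ is the group of \emph{all} $S$-units of $L$ of norm one. By (1) and Proposition \ref{dirichlet},
\[
G\cong\{\pm1\}\times\Z^{|S|}.
\]
By (3), $L$ is ramified at the $q_c$, so $L\not\subset K$. Put $K'=KL$. Then $\Gal(K'/k)=\Gal(K'/L)\times\langle\sigma\rangle$, where $\sigma$ fixes $K$ and sends $\eta$ to $\eta^{-1}$. By (5), the fibre of $C$ over $t$ is the spectrum of a field $F\supset K'$, and $\Gal(F/K')=\Gal(C/\widetilde B)$.

\subsubsection*{Units which become powers}
In the next two lemmas $\ell$ is a prime dividing $N$. The case $\ell=2$ of the first is an argument from classical genus theory.

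\begin{lem}\label{constant}
If $\theta\in G$ is an $\ell$-th power in $K'$, then $\theta\in\pm G^\ell$.
\end{lem}

\begin{proof}
Write $\theta=\xi^\ell$ with $\xi\in K'$. For $g\in\Gal(K'/L)$, the quotient $g(\xi)/\xi$ is an $\ell$-th root of unity, so it is fixed by $\sigma$. Since $g$ commutes with $\sigma$, it fixes $\rho=\xi/\sigma(\xi)$. Thus $\rho$ is an $S$-unit of $L$ of norm one, and $\rho^\ell=\theta^2$. This settles the case of odd $\ell$.

Let $\ell=2$. Then $\xi\sigma(\xi)=\pm1$. Since $\sqrt{-1}\in K$, we may replace $(\theta,\xi)$ by $(-\theta,\sqrt{-1}\,\xi)$ and assume that $\sigma(\xi)=\xi^{-1}$. The elements
\[
a=\xi+\xi^{-1},\qquad b=\frac{\xi-\xi^{-1}}{\eta-\eta^{-1}}
\]
lie in $K$, and they satisfy
\[
a^2=2+\Tr\theta\in\OO_S,\qquad a^2-4=(t^2-4)\,b^2 .
\]
The place $q_c$ is unramified in $K$, so by (3) the valuation of $a^2-4$ at $q_c$ is odd or infinite. Being non-negative, it is positive. Hence $a\neq0$, and $a^2$ is a square in $k_{q_c}$ by Hensel's lemma. It follows that the elements of the class $c$ fix $a$. This holds for all $c$, so $a\in k$. Then $\xi=(1+\theta)/a$ lies in $L$, and so in $G$.
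\end{proof}

\begin{lem}\label{vertical}
If $\theta\in G$ is an $\ell$-th power in $F$, then $\theta\in\pm\eta^jG^\ell$ for some integer $j$.
\end{lem}

\begin{proof}
Every cyclic \'etale cover of $\widetilde B_K$ of degree $\ell$ is obtained by extracting the $\ell$-th root of a unit, that is, of a constant times a monomial in $\eta$ and the $\eta-\beta$. These monomials are $\ell$-th powers on $C$. A constant which is an $\ell$-th power on $C$ is an $\ell$-th power in $K$, since $C$ is geometrically connected. So the largest abelian subcover of exponent $\ell$ of $C\to\widetilde B_K$ is generated by the $\ell$-th roots of $\eta$ and the $\eta-\beta$. Because $\Gal(F/K')=\Gal(C/\widetilde B)$, the same holds for $F/K'$. By Kummer theory,
\[
\theta\equiv\eta^j\prod_{\beta\in\widetilde\Delta}(\eta-\beta)^{e_\beta}\pmod{K'^{*\ell}}
\]
for some integers $j$ and $e_\beta$.

Fix $\beta$, and let $\delta=\beta+\beta^{-1}$. We have $(\eta-\beta)(\eta-\beta^{-1})=\eta(t-\delta)$. By (4), the place $\mathfrak q_\delta$ splits in $K'$ if $\beta\ne\pm1$, and ramifies if $\beta=\pm1$. In both cases $\eta-\beta$ is a uniformizer at a place of $K'$ above $\mathfrak q_\delta$. At that place $\theta$, $\eta$ and the $\eta-\beta'$ with $\beta'\ne\beta$ are units. Hence $\ell\mid e_\beta$. So $\theta\eta^{-j}$ is an $\ell$-th power in $K'$, and Lemma \ref{constant} applies.
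\end{proof}

\subsubsection*{Conclusion}
Choose a basis $\theta_0,\dots,\theta_{|S|-1}$ of $G/\{\pm1\}$ such that $\eta=\pm\theta_0^m$. By (6), $m$ is prime to $N$. Since $|S|\ge n$, we can define a point $x\in X_n(\OO_S)$ over $t$ by
\[
\eps_i=\theta_i\,\eta^{Nm_i},\qquad i=1,\dots,n-1.
\]
As the integers $m_i$ vary these points are dense in the fibre, so we can take $x\notin W$.

For each prime $\ell\mid N$, the elements $\eta,\eps_1,\dots,\eps_{n-1}$ are linearly independent in $G/\pm G^\ell$. By Lemma \ref{vertical}, the elements $\eps_1,\dots,\eps_{n-1}$ are linearly independent in $F^*/F^{*\ell}$. Since $F$ contains the $N$-th roots of unity, Kummer theory shows that
\[
F[\xi_1,\dots,\xi_{n-1}]/(\xi_1^N-\eps_1,\dots,\xi_{n-1}^N-\eps_{n-1})
\]
is a field. Its spectrum is the fibre of $Y$ over $x$. Thus $x$ lifts to no vertical cover, and Theorem \ref{main} is proved. \qed

\section{Proof of Theorem \ref{three}}

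Only the places which split in $k(\eta)$ contribute to the rank of $G_t$. We make a base change which prevents most places of $S$ from splitting.

Let $S_0$ be the set of complex places of $k$ if $r>0$, and a single real place otherwise. Put $n=|S_0|+1$ and $S_1=S\setminus S_0$. Choose non-zero $a,b\in\OO_k$ such that the quaternion algebra $(a,b)$ is ramified at all the places of $S_1$ and split at those of $S_0$. If $|S_1|$ is odd, we let it ramify at one more place, outside $S$. Consider the affine quadric
\[
Q\colon\quad z_1^2-az_2^2-bz_3^2=1 .
\]
For $v\in S_1$ the quadratic form is anisotropic over $k_v$, so $Q(k_v)$ is compact. It is isotropic at an archimedean place, so the integral points of its special orthogonal group are Zariski dense, by Borel's density theorem \cite[Theorem 4.10]{PR}. Taking the orbit of $(1,0,0)$, we see that $Q(\OO_k)$ is dense in $Q$. Finally, $Q(\C)$ has the homotopy type of a $2$-sphere.

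For $v\in S_1$, let $\Omega_v$ be the set of $t\in k_v$ such that $t^2-4$ is not a square. It is open. It is non-empty, as it contains the trace of any element $\ne\pm1$ of norm one in a quadratic extension of $k_v$. By strong approximation, $\OO_S$ is dense in $\prod_{v\in S_1}k_v$. So we can choose $t_0\in\OO_S$ lying in every $\Omega_v$, and then a non-zero $M\in\OO_S$ so small at the places of $S_1$ that the function
\[
\tau=t_0+Mz_1\colon Q\to\A^1
\]
maps $Q(k_v)$ into $\Omega_v$ for all $v\in S_1$. Define
\[
X=Q\times_{\tau,\A^1,t}X_n .
\]
It is affine and smooth over $Q$, with geometrically integral generic fibre. So it is a smooth variety of dimension $n+1=\max(r,1)+2$. Its integral points are dense, since $Q(\OO_S)$ is dense and the integral points are dense in the fibres of $X_n$ over all but finitely many $t\in\OO_S$.

Over $\bar k$, the quadric contains the line $z_1=\sqrt a\,z_2$, $z_3=1/\sqrt{-b}$, which $\tau$ maps isomorphically onto $\A^1$. Hence $X_{\bar k}$ contains a copy of $X_n$. As in Lemma \ref{top}, the section $s_0$ and the simple connectedness of $Q(\C)$ show that $\pi_1(X(\C))$ is generated by the loops in any one fibre over which $\tau\neq\pm2$. We may take this fibre inside the copy of $X_n$. So $X(\C)$ is simply connected.

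The functions of $\mathcal H$ are not squares in $\bar k(X)$: a square root would be regular, and would restrict to a square root on the copy of $X_n$. At a point of $X(\OO_S)$ with $t$ non-exceptional, no place of $S_1$ splits in $k(\eta)$, so $G_t$ has rank at most $|S_0|<n$. By Lemma \ref{squares}, at every point of $X(\OO_S)$ some function of $\mathcal H$ takes a square value. Hence $X(\OO_S)$ is thin. \qed

\section{Proof of Theorem \ref{fibr}}

We first check that the groups $G_{f_i,x}$ are abundant for all $x\in X(k)$ outside a proper closed subset. For rational fibres this follows from the hypotheses on $k$ and $S$. Suppose that $f_i$ has fibres of genus one. Choose a divisor $H$ of degree $d>0$ on the generic fibre, and extend it over an open subset of the base. By Merel's theorem \cite{Me}, one integer $M\geq1$ kills the rational torsion of all elliptic curves over $k$. If the fibre through $x$ has rank zero, then $M(dx-H)$ is principal on that fibre. This confines $x$ to a proper closed subset.

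Now take finitely many covers, assumed ramified in case (1). None of them is vertical in the sense of Proposition \ref{move}. In case (1), this is because the branch locus is a non-empty divisor. In case (2), a vertical cover would be \'etale over a simply connected open set. Let $W$ be any proper closed subset which contains the one just found and is as in Proposition \ref{move}. The set $\Sigma=X(\OO_S)\setminus W$ is non-empty and satisfies the hypotheses of that proposition. So it contains a point which lifts to none of the covers. Since $W$ can be taken arbitrarily large, such points are dense. \qed

\begin{rem}
Theorem \ref{fibr} also applies to rational points. Let $X\subset(\PP^1)^{n+1}$, $n\ge3$, be a smooth hypersurface of multidegree $(2,\dots,2)$. It is a Calabi--Yau variety. By the Lefschetz theorems it is simply connected, and its Picard group has as a basis the classes $H_1,\dots,H_{n+1}$ coming from the factors. Forgetting the factors $i$ and $j$ gives a fibration of genus one, and the class $\sum a_lH_l$ has degree $2(a_i+a_j)$ on its fibres. These degrees all vanish only for the zero class, so every prime divisor is horizontal for one of these fibrations. Thus $X$ has the Hilbert property over every number field over which its rational points are dense.
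\end{rem}

\section{The Hilbert property for cubic hypersurfaces and flag varieties}

The first application extends the results of \cite{Co1} on cubic surfaces and plane cubics to higher dimension.

\begin{cor}\label{cubic}
Let $n\ge3$.
\begin{enumerate}
\item Let $\widetilde X\subset\PP^{n+1}$ be a smooth cubic hypersurface over $k$, and let $H$ be any hyperplane. After enlarging $k$ and $S$, the variety $X=\widetilde X\setminus H$ has the IHP.
\item After enlarging $k$ and $S$, the complement of a smooth cubic hypersurface in $\PP^n$ has the WIHP.
\end{enumerate}
\end{cor}

\begin{proof}
We argue first over $\bar k$. The hypersurface $\widetilde X$ is simply connected and covered by lines, and $\Pic\widetilde X=\Z H$. In particular $\widetilde X\cap H$ is a prime divisor, and $\pi_1(X(\C))$ is generated by the conjugates of a small loop around it. A line of $\widetilde X$ not contained in $H$ meets this divisor transversally in one point, so the loop can be contracted inside the line. Hence $X$ is simply connected.

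For a line $l\subset\widetilde X$, let $f_l$ be the projection from $l$. Its general fibre on $X$ is a smooth conic minus at most two points, so $f_l$ is admissible.

Fix $x\in X$, with projective tangent space $T$. Let $\Lambda$ be a hyperplane of $T$ through $x$. It is not contained in $\widetilde X$, because $\Pic\widetilde X=\Z H$. So $\Lambda\cap\widetilde X$ has codimension two in $\widetilde X$, and a general line $l$ of a covering family avoids it \cite[II.3.7 and II.3.10]{Ko}. Such a line meets $T$ in a single point $y\notin\Lambda$. Then $f_l$ is smooth at $x$, and its fibre is tangent to the line $xy$, which is not contained in $\Lambda$. Since $\Lambda$ was arbitrary, there are lines $l_1,\dots,l_n$ whose fibres have independent tangent directions at $x$. The same then holds on a dense open set $X^\circ$, on which all the $f_{l_i}$ are smooth.

A vertical divisor meeting $X^\circ$ is tangent to the fibres. So a prime divisor $Z$ which is vertical for $f_{l_1},\dots,f_{l_n}$ lies in $X\setminus X^\circ$, and there are finitely many such divisors. For each of them choose a line $l$ not contained in its closure $\overline Z\sim dH$. The strict transform of $\overline Z$ on the blow-up of $l$ has degree $2d>0$ on the conics, so $Z$ is horizontal for $f_l$. We have obtained finitely many fibrations as in Theorem \ref{fibr}(1).

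Shrink $X^\circ$ so that the fibres through its points are general. Enlarge $k$ and $S$ so that the lines and $X^\circ$ are defined over $k$, the field $k$ has a complex place, $|S|\ge2$, and $\Sigma=X(\OO_S)\cap X^\circ$ is non-empty. By Lemma \ref{curve} with $r=0$, each fibre through a point of $\Sigma$ contains infinitely many points of $\Sigma$. Let $V$ be a component of the Zariski closure of $\Sigma$. Take a point of $\Sigma$ which is smooth on $V$ and lies on no other component. The $n$ fibres through this point lie in $V$, so $\dim V=n$. Thus $X(\OO_S)$ is dense, and (1) follows from Theorem \ref{fibr}.

For (2) we argue as in \cite{Co1}. Let the cubic be $D=\{\Phi=0\}$. Apply (1) to $\widetilde X=\{w^3=\Phi\}$ and $H=\{w=0\}$. The projection $X\to\PP^n\setminus D$ is \'etale and geometrically Galois. After enlarging $S$, it maps integral points to integral points. Let $Y$ be a ramified cover of $\PP^n\setminus D$. The geometric components of its pull-back to $X$ are permuted transitively by the Galois group, so they are all ramified over $X$. The points of $X(k)$ whose image lifts to $Y$ therefore form a thin set, and (2) follows.
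\end{proof}

The second application gives complements of anticanonical divisors with the WIHP in arbitrarily large dimension. A single integral point is enough.

\begin{cor}\label{flag}
Let $\mathcal F$ be the variety of Borel subgroups of a split semisimple group over $k$, let $D$ be any effective anticanonical divisor on $\mathcal F$, and let $X=\mathcal F\setminus D$. Suppose that $k$ has a complex place, that $|S|\ge2$, and that $X(\OO_S)\neq\emptyset$. Then $X$ has the WIHP over $\OO_S$.
\end{cor}

\begin{proof}
Each simple root $\alpha$ gives a $\PP^1$-bundle $f_\alpha\colon\mathcal F\to\mathcal F_\alpha$, and $D$ has degree $2$ on its fibres. So every fibre which meets $X$ does so in $\PP^1$ minus at most two points. By Lemma \ref{curve} with $r=0$, such a fibre contains infinitely many integral points as soon as it contains one.

Let $V$ be a component of the closure of $X(\OO_S)$ in $\mathcal F$. It contains the fibres through a dense set of its points, so $V=f_\alpha^{-1}(f_\alpha(V))$ for every $\alpha$. Any two points of $\mathcal F$ are joined by a chain of fibres, because the minimal parabolic subgroups above a Borel subgroup generate the group. Hence $V=\mathcal F$, and $X(\OO_S)$ is dense.

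A divisor class on $\mathcal F$ is determined by its degrees on the fibres of the $f_\alpha$. So no prime divisor is vertical for all of them, and Theorem \ref{fibr}(1) applies.
\end{proof}

\end{document}
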